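# A short proof of Lemarié-Rieusset's Koch–Tataru theorem with forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemarié-Rieusset proved that the Navier–Stokes bilinear operator maps $\mathcal Y_{KT,q}\times\dot{\mathcal M}_2^{2,5}$ to $\mathcal Y_{KT,q}$ for $5<q<\infty$. This gives global solutions for small data in $\mathrm{BMO}^{-1}$ and small rough forces. We give a short proof of the whole theorem. By Hölder's inequality, the product of the two arguments has a bounded heat potential. The Carleson estimate, which is the hard part of the original proof, then follows from the energy inequality for the heat equation.

## 1. Introduction

### The theorem

Write $z=(t,x)$ and $z'=(s,y)$. Functions on $(0,\infty)\times\mathbb R^3$ are extended by zero to $t\le0$. The parabolic distance is $d(z,z')=\max(\sqrt{|t-s|},|x-y|)$. Its open balls $P_r(z)$ have volume $cr^5$. Put
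$$Q_{T,x}=(0,T)\times B(x,\sqrt T),\qquad R_{T,x}=(T/2,T)\times B(x,\sqrt T).$$

Fix $5<q<\infty$, and set
$$p=\frac{2q}5>2,\qquad \delta=1-\frac2p\in(0,1).$$
Define
$$\|u\|_{M^k}=\sup_{z,r}\,r^{-3/k}\|u\|_{L^k(P_r(z))},\qquad \|u\|_{\mathcal Y_2}=\sup_{T,x}\,T^{-3/4}\|u\|_{L^2(Q_{T,x})},$$
$$\|u\|_X=\|u\|_{\mathcal Y_2}+\sup_{T,x}\,T^{\delta/2}\|\mathbf 1_{R_{T,x}}u\|_{M^p}.$$
In the notation of [LR], $M^2=\dot{\mathcal M}_2^{2,5}$, $M^p=\dot{\mathcal M}_2^{2q/5,q}$ and $X=\mathcal Y_{KT,q}$. The space $\mathrm{BMO}^{-1}$ consists of the distributions $\operatorname{div}b$ with $b\in\mathrm{BMO}^3$, normed by the infimum of $\|b\|_{\mathrm{BMO}}$.

Let $\sigma$ be smooth on $\mathbb R^3\setminus\{0\}$ and positively homogeneous of degree one. Set
$$Hf(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds,\qquad Lf(t)=\int_0^t\sigma(D)e^{(t-s)\Delta}f(s)\,ds,\qquad B_\sigma(u,v)=L(uv).$$
A Banach space $\mathcal Y$ of locally integrable functions is *adapted* if every $B_\sigma$ is bounded from $\mathcal Y\times\mathcal Y$ to $\mathcal Y$. As usual, inclusions between Banach function spaces are understood to be continuous.

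Given a divergence-free datum $\vec u_0$ and a force $\operatorname{div}\mathbb F$, a *global mild solution* of the Navier–Stokes equations is a solution of
$$\vec u=e^{t\Delta}\vec u_0+\mathcal L(\mathbb F)-\mathcal L(\vec u\otimes\vec u),\qquad \mathcal L(\mathbb F)=\int_0^te^{(t-s)\Delta}\,\mathbb P\operatorname{div}\mathbb F\,ds,$$
where $\mathbb P$ is the Leray projection.

**Theorem** ([LR, Theorem 2]). *Let $5<q<\infty$.*

**A.** *Every $B_\sigma$ is bounded from $X\times M^2$ to $X$.*

**B.** *For a tempered distribution $u_0$, the conditions $e^{t\Delta}u_0\in\mathcal Y_2$, $e^{t\Delta}u_0\in X$ and $u_0\in\mathrm{BMO}^{-1}$ are equivalent, and the three norms are comparable.*

**C.** *$X$ is adapted. There is $\epsilon_0>0$ such that a global mild solution exists in $X$ whenever*
$$\|\vec u_0\|_{\mathrm{BMO}^{-1}}+\|\mathcal L(\mathbb F)\|_X<\epsilon_0 .$$

**D.** *Let $\mathcal Y\subset M^2$ be adapted. There is $\epsilon_1>0$ such that a global mild solution exists in $X+\mathcal Y$ whenever $\mathbb F=\mathbb F_1+\mathbb F_2$ and*
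$$\|\vec u_0\|_{\mathrm{BMO}^{-1}}+\|\mathcal L(\mathbb F_1)\|_X+\|\mathcal L(\mathbb F_2)\|_{\mathcal Y}<\epsilon_1 .$$

### Previous work

The difficulty is the $\mathcal Y_2$ bound, or Carleson estimate, in A. The only proof of the theorem that I know is the original one. It uses the three-term splitting of Koch and Tataru [KT] and quotes their main lemma for the second term. The third term requires a separate result, [LR, Theorem 3]. That result is proved with a dyadic decomposition of space-time, a parabolic Fefferman–Phong inequality, off-diagonal summation, estimates in $L^2\dot H^{\pm\delta}$, and almost orthogonality.

For the classical Koch–Tataru theorem, Auscher and Frey [AF] gave another proof, using tent spaces, maximal regularity and Hardy spaces; see also [AV]. It requires $\sqrt t\,uv\in\mathcal Y_2$.

Koch and Lamm [KL1], [KL2, §2] obtain Carleson estimates for parabolic equations from a supremum bound and the energy inequality; see also Wang [W]. I borrow this idea from them. In dimension three, the estimate in [KL2, §2] assumes that the source is in $L^k(R_{T,x})$ for some $k>5/2$. Neither this estimate nor that of [AF] covers A, where $uv$ need not even be locally square integrable.

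### What is new

The new ingredient is the estimate
$$\big\|H|uv|\big\|_{L^\infty}\lesssim\|u\|_X\|v\|_{M^2}.$$
It holds despite the low integrability of $uv$, because it depends only on the mass of $|uv|$ in parabolic balls. With the energy inequality, it replaces the three-term splitting, the Koch–Tataru lemma and all of [LR, Theorem 3]. No maximal regularity, Fefferman–Phong inequality or fractional Sobolev space is used.

The Morrey half of A rests, as in [LR], on the pointwise argument of Hedberg [H] and Adams [A], which we write out.

Beyond elementary analysis, we use only Plancherel's theorem and the Hardy–Littlewood theorem [S, Ch. I]. The latter says that
$$g^*(z)=\sup_{\rho>0}\rho^{-5}\int_{P_\rho(z)}|g|\quad\text{satisfies}\quad\|g^*\|_{L^a}\lesssim\|g\|_{L^a}\qquad(1<a<\infty).$$
Two classical facts that [LR] quotes are reproved in the appendix: the decay of the kernel of $\sigma(D)e^{t\Delta}$, and the heat characterization of $\mathrm{BMO}^{-1}$. Implicit constants depend only on $q$ and $\sigma$, and in D also on $\mathcal Y$.

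## 2. Linear preliminaries

The kernels $K_\tau$ of $\sigma(D)e^{\tau\Delta}$ and $W_\tau$ of $e^{\tau\Delta}$ satisfy the standard bounds
$$|K_\tau(x)|\lesssim(\sqrt\tau+|x|)^{-4},\qquad W_\tau(x)\lesssim\sqrt\tau\,(\sqrt\tau+|x|)^{-4}.\tag{1}$$
Write $d=d(z,z')$. The kernel of $L$ is then $O(d^{-4})$. Since $|t-s|\le t$, the kernel of $H$ is $O(\min(d^{-3},\sqrt t\,d^{-4}))$. Both majorants $\kappa$ satisfy $\kappa(d)\lesssim\int_d^\infty\kappa(\rho)\,d\rho/\rho$. Hence, with
$$m_f(z,\rho)=\rho^{-3}\int_{P_\rho(z)}|f|,$$
Fubini's theorem gives
$$|Lf(z)|\lesssim\int_0^\infty m_f(z,\rho)\,\frac{d\rho}{\rho^2},\tag{2}$$
$$H|f|(z)\lesssim\int_0^\infty\min\Big(1,\frac{\sqrt t}\rho\Big)\,m_f(z,\rho)\,\frac{d\rho}\rho.\tag{3}$$

The integral defining $Lf$ converges absolutely almost everywhere if $f\in L^1$, or if $f=uv$ with $u,v\in M^2$. Indeed, $d^{-4}$ is integrable on $\{d<1\}$, and in both cases $m_f$ is bounded for $\rho\ge1$.

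**Lemma (energy inequality).** *If $g\in L^1((0,\infty)\times\mathbb R^3)$ has bounded support, then*
$$\|Lg\|_{L^2}^2\lesssim\int|g|\;H|g|\,dz .$$

*Proof.* Suppose first that $g$ is bounded, and let $h=Hg$. The spatial Fourier transform satisfies $\partial_t\hat h+|\xi|^2\hat h=\hat g$ and $\hat h(0)=0$. Multiplying by $\overline{\hat h}$ and integrating gives
$$\tfrac12|\hat h(T,\xi)|^2+\int_0^T|\xi|^2|\hat h|^2\,dt=\operatorname{Re}\int_0^T\hat g\,\overline{\hat h}\,dt .$$
We have $|\widehat{Lg}|=|\sigma\hat h|\lesssim|\xi||\hat h|$ and $|h|\le H|g|$. Integrate in $\xi$, apply Plancherel's theorem, and let $T\to\infty$.

In general, apply this to $g_N=g\mathbf 1_{\{|g|\le N\}}$. By dominated convergence $Lg_N\to Lg$ almost everywhere, and Fatou's lemma concludes. ∎

## 3. Proof of A

Let $\|u\|_X=\|v\|_{M^2}=1$ and $f=uv$. Define $a\in(1,2)$ by $\frac1a=\frac1p+\frac12$.

**Step 1. Hölder's inequality.** If $t\ge4r^2$, then $P_r(z)\subset R_{3t/2,x}$, so $\|u\|_{L^p(P_r(z))}\le r^{3/p}t^{-\delta/2}$. By Hölder's inequality,
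$$\|u\|_{L^2(P_r(z))}\lesssim r^{3/2}\Big(\frac r{\sqrt t}\Big)^{\delta},\qquad\|f\|_{L^a(P_r(z))}\le r^{3/a}\,t^{-\delta/2}\qquad(t\ge4r^2).\tag{4}$$
If $t<4r^2$, then $P_r(z)\cap\{s>0\}\subset Q_{5r^2,x}$, so $\|u\|_{L^2(P_r(z))}\lesssim r^{3/2}$.

The two cases show that $X\subset M^2$ continuously. By Cauchy–Schwarz, they also give
$$m_f(z,r)\lesssim\min\Big(1,\Big(\frac r{\sqrt t}\Big)^{\delta}\Big)\qquad(t>0,\ r>0).\tag{5}$$

**Step 2. The heat potential is bounded.** By (3) and (5),
$$H|f|(z)\lesssim\int_0^{\sqrt t}\Big(\frac\rho{\sqrt t}\Big)^\delta\frac{d\rho}\rho+\int_{\sqrt t}^\infty\frac{\sqrt t}\rho\,\frac{d\rho}\rho=\frac1\delta+1.\tag{6}$$

**Step 3. The Carleson estimate.** Given a ball $P=P_r(z_0)$, put $g=f\mathbf 1_{P_{2r}(z_0)}$. For $z\in P$ with $t>0$, the function $f-g$ vanishes on $P_r(z)$. So (2) and (5) give
$$|L(f-g)(z)|\lesssim\int_r^\infty m_f(z,\rho)\,\frac{d\rho}{\rho^2}\lesssim\min\big(r^{-1},\,t^{-\delta/2}r^{-2/p}\big).\tag{7}$$
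Since $u,v\in M^2$, we have $\|g\|_{L^1}\lesssim r^3$. The Lemma, (6) and (7) yield
$$\int_P|Lf|^2\lesssim\|g\|_{L^1}\big\|H|f|\big\|_{L^\infty}+r^5r^{-2}\lesssim r^3 .$$
Taking $z_0=(0,x_0)$ and $r=\sqrt T$ gives $\|Lf\|_{\mathcal Y_2}\lesssim1$.

**Step 4. The Morrey estimate.** The maps $u\mapsto\lambda u(\lambda^2t,x_0+\lambda x)$ preserve the norms of $X$ and $M^2$, and they commute with $B_\sigma$. It therefore suffices to prove $\|\mathbf 1_RLf\|_{M^p}\lesssim1$ for $R=R_{1,0}$.

Take $P$ and $g$ as in Step 3, with $z_0\in R$ and $r\le1/6$. Then (4) applies to $P_{2r}(z_0)$ and gives $\int|g|^a\lesssim r^3$. For $z\in P$ we have $t>1/4$, so
$$m_g(z,\rho)\lesssim\min\big(\rho^2g^*(z),\,\rho^\delta\big)$$
by the definition of $g^*$ and (5). Since $2-\delta=2/a$ and $1-a/2=a/p$, inequality (2) gives
$$|Lg(z)|\lesssim\int_0^\infty\min\big(g^*(z),\,\rho^{-2/a}\big)\,d\rho\lesssim g^*(z)^{a/p}.$$
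With (7) and the maximal theorem, we obtain
$$\int_P|Lf|^p\lesssim\int(g^*)^a+r^5r^{-2}\lesssim r^3.\tag{8}$$

Now consider an arbitrary ball of radius $r$ that meets $R$. If $r\le1/12$, it lies in some $P_{2r}(z_0)$ with $z_0\in R$, and (8) applies. If $r>1/12$, cover $R$ by a fixed number of balls $P_{1/6}(z_0)$ with $z_0\in R$. Then (8) gives $\int_R|Lf|^p\lesssim1\lesssim r^3$. This proves A. ∎

## 4. Proof of B, C and D

**Part B.** Let $U(t)=e^{t\Delta}u_0$, and suppose $U\in\mathcal Y_2$. Average the identity $U(t)=e^{(t-s)\Delta}U(s)$ over $0<s<t/2$. Applying Cauchy–Schwarz on the boxes $Q_{t,x+\sqrt t\,k}$, $k\in\mathbb Z^3$, we get
$$|U(t,x)|\lesssim t^{-5/2}\int_0^{t/2}\!\!\int e^{-|x-y|^2/(4t)}|U(s,y)|\,dy\,ds\lesssim t^{-1/2}\|U\|_{\mathcal Y_2}.\tag{9}$$
Moreover,
$$\|\mathbf 1_{R_{T,x}}\|_{M^p}^p\lesssim\sup_r\,r^{-3}\min(r^5,T^{5/2})=T .$$
Since $\frac\delta2-\frac12+\frac1p=0$, it follows that $\|U\|_X\lesssim\|U\|_{\mathcal Y_2}$. The reverse inequality is trivial. Finally, $\|U\|_{\mathcal Y_2}\approx\|u_0\|_{\mathrm{BMO}^{-1}}$ is the classical characterization of $\mathrm{BMO}^{-1}$ (see [KT] or the appendix).

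**Parts C and D.** The space $X$ is complete by Fatou's lemma. It is adapted by A and the inclusion $X\subset M^2$. The rest of C is the case $\mathcal Y=\{0\}$ of D.

For D, give $E=X+\mathcal Y\subset M^2$ its usual Banach norm
$$\|u\|_E=\inf\{\|u_1\|_X+\|u_2\|_{\mathcal Y}:\ u=u_1+u_2\}.$$
Decompose $u=u_1+u_2$ and $v=v_1+v_2$ in this way. Since $B_\sigma$ is symmetric,
$$B_\sigma(u,v)=B_\sigma(u_1,v)+B_\sigma(v_1,u_2)+B_\sigma(u_2,v_2).$$
Part A bounds the first two terms in $X$. The third is bounded in $\mathcal Y$ because $\mathcal Y$ is adapted. Thus $E$ is adapted.

The symbols of $\mathbb P\operatorname{div}$ are smooth away from $0$ and homogeneous of degree one. Hence, for some $C_0>0$,
$$\|\mathcal L(\vec u\otimes\vec v)\|_E\le C_0\|\vec u\|_E\|\vec v\|_E .$$
Put $\vec w=e^{t\Delta}\vec u_0+\mathcal L(\mathbb F)$. By B, $\|\vec w\|_E\le1/(8C_0)$ if $\epsilon_1$ is small enough. The map $\vec u\mapsto\vec w-\mathcal L(\vec u\otimes\vec u)$ then sends the closed ball of radius $1/(4C_0)$ in $E^3$ into itself, with Lipschitz constant at most $1/2$. Its fixed point is the required solution. ∎

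## 5. Two complements

These are not needed for the theorem.

**The classical Koch–Tataru estimate.** Suppose $u,v\in\mathcal Y_2$, and that $\sqrt t\,u$ and $\sqrt t\,v$ are bounded, with all norms at most one. As in the proof of B, $u,v\in X$, so Steps 1–3 bound $B_\sigma(u,v)$ in $\mathcal Y_2$. Also $m_{uv}(z,\rho)\lesssim\min(1,\rho^2/t)$, so (2) gives $|B_\sigma(u,v)|\lesssim t^{-1/2}$. This is the bilinear estimate of [KT].

**The bound $B_\sigma:X\times\mathcal Y_2\to\mathcal Y_2$.** The proof in [LR] shows in passing that the Carleson estimate needs only $v\in\mathcal Y_2$. The Lemma gives this too.

Let $\|u\|_X=\|v\|_{\mathcal Y_2}=1$ and $f=uv$, so that $\int_{Q_{T,x}}|f|\le T^{3/2}$. By invariance it suffices to bound $Lf$ in $L^2(Q_{1,0})$. Put $g=f\mathbf 1_{Q_{4,0}}$. On $Q_{1,0}$,
$$|L(f-g)|\lesssim\int_0^1\!\!\int_{|y|\ge2}|y|^{-4}|f|\,dy\,ds\lesssim1 .$$
By the Lemma, it remains to bound
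$$\iint_{s<t}W_{t-s}(x-y)\,|g(z)g(z')|\,dz'\,dz .$$
On the region $s<t/2$, summing over boxes as in (9) shows that the $z'$-integral is $O(|g(z)|)$. This region therefore contributes $O(1)$.

On the remaining region, $|t-s|\le\min(s,t)$. There we use
$$2|f(z)f(z')|\le|v(z)u(z')|^2+|v(z')u(z)|^2 .$$
By symmetry, the contribution is at most
$$\int_{Q_{4,0}}|v(z)|^2\int_{|t-s|\le t}W_{|t-s|}(x-y)\,|u(z')|^2\,dz'\,dz .$$
The proof of (3) used only $|t-s|\le t$. So Steps 1 and 2, applied to $u^2$, show that the inner integral is $O(1)$. This proves the bound.

## Appendix. Two classical facts

### The kernel bounds (1)

The bound for the Gaussian $W_\tau$ is immediate. For $K_\tau$, scaling reduces the claim to $\tau=1$.

Choose $\varphi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ with $\sum_{\lambda\in2^{\mathbb Z}}\varphi(\xi/\lambda)=1$ for $\xi\ne0$. Then
$$K_1(x)=\sum_\lambda\lambda^4k_\lambda(\lambda x),\qquad\hat k_\lambda(\xi)=\varphi(\xi)\sigma(\xi)e^{-\lambda^2|\xi|^2}.$$
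The function $\hat k_\lambda$ and each of its derivatives are $O((1+\lambda)^{-5})$ and supported in a fixed annulus. Hence $|k_\lambda(y)|\lesssim(1+\lambda+|y|)^{-5}$, and
$$|K_1(x)|\lesssim\sum_\lambda\lambda^4\big(1+\lambda(1+|x|)\big)^{-5}\lesssim(1+|x|)^{-4}.$$

### The equivalence $\|e^{t\Delta}u_0\|_{\mathcal Y_2}\approx\|u_0\|_{\mathrm{BMO}^{-1}}$

We use the standard norm on BMO given by the $L^2$ mean oscillation. If $b$ has mean zero on $B(0,2)$, comparing means on successive balls gives
$$\|b\|_{L^2(B(0,2^j))}\lesssim j\,2^{3j/2}\|b\|_{\mathrm{BMO}}\qquad(j\ge1).\tag{10}$$

Let $u_0=\operatorname{div}b$ with $b$ so normalized, and put $b'=b\mathbf 1_{B(0,2)}$. Plancherel's theorem gives
$$\|e^{t\Delta}\operatorname{div}b'\|_{L^2_{t,x}}\le\|b'\|_{L^2}\lesssim\|b\|_{\mathrm{BMO}} .$$
On $Q_{1,0}$, (1) and (10) give
$$|e^{t\Delta}\operatorname{div}(b-b')|\lesssim\int_{|y|\ge2}|y|^{-4}|b|\,dy\lesssim\|b\|_{\mathrm{BMO}} .$$
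By translation and scaling, $\|e^{t\Delta}u_0\|_{\mathcal Y_2}\lesssim\|b\|_{\mathrm{BMO}}$.

Conversely, let $U=e^{t\Delta}u_0$ satisfy $\|U\|_{\mathcal Y_2}=1$. Then (9) holds. For a compact interval $J\subset(0,\infty)$, put
$$b_J=-2\int_J\nabla e^{t\Delta}U(t)\,dt=b'+b'',$$
where $b'$ is the contribution of $U\mathbf 1_{Q_{4,0}}$. Plancherel's theorem and Cauchy–Schwarz in $t$ give $\|b'\|_{L^2}\lesssim\|U\|_{L^2(Q_{4,0})}\lesssim1$. For $|x|<1$, the Gaussian bound on $\nabla^2W_t$ gives
$$|\nabla b''(x)|\lesssim\iint_{\{t>0\}\setminus Q_{4,0}}\frac{|U(t,y)|}{(\sqrt t+|y|)^5}\,dy\,dt\lesssim\sum_{j\ge1}2^{-5j}\,2^{4j}\lesssim1 .$$
So the mean oscillation of $b_J$ on $B(0,1)$ is bounded uniformly in $J$. By translation and scaling, $\|b_J\|_{\mathrm{BMO}}\lesssim1$.

For $J=[1/n,n]$ we have $\operatorname{div}b_J=U(2/n)-U(2n)$, which tends to $u_0$ as a distribution by (9). Subtract from each $b_J$ its mean on $B(0,2)$. By (10), a subsequence converges weakly in $L^2_{\rm loc}$. Its limit $b$ satisfies $\|b\|_{\mathrm{BMO}}\lesssim1$ and $\operatorname{div}b=u_0$. ∎

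## References

[A] D. R. Adams, *A note on Riesz potentials*, Duke Math. J. 42 (1975), 765–778.

[AF] P. Auscher and D. Frey, *A new proof for Koch and Tataru's result on the well-posedness of Navier–Stokes equations in $BMO^{-1}$*, arXiv:1310.3783. See also arXiv:1412.8407.

[AV] P. Auscher and I. Vasilyev, *On the use of tent spaces for solving PDEs: a proof of the Koch–Tataru theorem*, arXiv:2109.04123.

[H] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

[KL1] H. Koch and T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012), 209–235.

[KL2] H. Koch and T. Lamm, *Parabolic equations with rough data*, arXiv:1310.3658.

[KT] H. Koch and D. Tataru, *Well-posedness for the Navier–Stokes equations*, Adv. Math. 157 (2001), 22–35.

[LR] P. G. Lemarié-Rieusset, *Forces for the Navier–Stokes equations and the Koch and Tataru theorem*, arXiv:2209.12196.

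[S] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[W] C. Wang, *Well-posedness for the heat flow of harmonic maps and the liquid crystal flow with rough initial data*, Arch. Ration. Mech. Anal. 200 (2011), 1–19.
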